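\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\title[Well generated categories need not be localizations]{Well generated triangulated categories need not be localizations of compactly generated ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
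\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We construct well generated triangulated categories which are neither localizations nor full triangulated subcategories of any compactly generated one. Thus the Gabriel--Popescu theorem of Porta and Heider fails in the absence of a model. There are such examples over every field.
\end{abstract}

\maketitle

\section*{Introduction}

Well generated triangulated categories were introduced in \cite{Nee01} because localization destroys compact generation, while Brown representability survives it. The basic examples are the localizations of compactly generated categories, and the Gabriel--Popescu theorem for Grothendieck categories suggests that there are no others. Porta proved this for algebraic triangulated categories \cite{Po10}, answering a question of Drinfeld in that case, and Heider proved it for topological ones \cite{He07}. Their theorem is the usual way of reducing a problem to the compactly generated case. For instance, Modoi observes in \cite{Mo17} that it provides filtered enhancements, in the sense of Be\u\i linson \cite{Be87}, for all well generated algebraic categories, since such enhancements pass to localizations \cite[Proposition 3.8]{PV18}. He then constructs them for the underlying category of any stable derivator.

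Both proofs of the triangulated Gabriel--Popescu theorem use a model from the first step. To our knowledge it has remained open whether the statement, which mentions only triangulated categories, is true as it stands. The mere absence of a model is no obstruction: the category of free $\Z/4$-modules, triangulated as by Muro, Schwede and Strickland \cite{MSS07}, has no model but is compactly generated.

We show that the statement is false. For every infinite regular cardinal $\kappa$ we construct a $\kappa^+$-compactly generated category which has no fully faithful triangle functor into a $\kappa$-compactly generated one (Theorem \ref{main}). The functor is not required to preserve products or coproducts, so localizations, localizing subcategories and their iterates are excluded at once. For $\kappa=\aleph_0$ we also give examples which are linear over any prescribed field (Theorem \ref{linear}). As an application of the method, we find a countable triangulated category which embeds in no triangulated category with countable coproducts (Proposition \ref{countable}).

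The proof comes from the axioms of a filtered category. There every object $X$ of filtration degree $0$ maps to a copy $sX$ of itself, and there are no nonzero morphisms back. We show that any morphism $X\to Q$ with no nonzero morphisms back already makes certain cones partly functorial (Lemma \ref{fillers}). Now if $X$ is a coproduct of objects $X_n$ in a full subcategory, then the cone of the comparison map from the ambient coproduct of the $X_n$ to $X$ is such a $Q$. An embedding into a compactly generated category therefore supplies a fragment of a filtered enhancement, provided that $X$ has enough decompositions. We produce the decompositions by spreading a category in which this fragment cannot exist over an atomless complete Boolean algebra.

Several ideas are borrowed. Lemma \ref{fillers} is modelled on Keller's morphic enhancements \cite{Ke91} and Neeman's good morphisms of triangles \cite{Nee91}. Exotic objects and the proof of Lemma \ref{triang} come from \cite{MSS07}, and Corollary \ref{symmetry} is a model-free relative of the Hopf map argument given there. The sheaf categories are built from spectral categories in the sense of \cite{GO66}. Linear triangulated categories without models were first found in \cite{RV20}, and further ones in \cite{DM26,HL26,Zh26}. In \cite{DM26,HL26} the suspension of a finite algebraic category is perturbed, whereas we perturb the composition. Our use of a socle element for this purpose was suggested by the non-standard equivalences of \cite{HXZ26}.

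\section*{The construction of the counterexamples}

All categories have small hom-sets, and ``triangle'' means distinguished triangle unless we say otherwise. Let $\kappa$ be an infinite regular cardinal and let $\T$ be a triangulated category with coproducts. An object $S$ is {\em $\kappa$-small} if every morphism from $S$ to a coproduct factors through a subcoproduct with fewer than $\kappa$ terms. The category $\T$ is {\em $\kappa$-compactly generated} if there is a set $\CS$ of objects, closed under $\Sigma^{\pm1}$ up to isomorphism, such that:
\begin{enumerate}[{\rm (G1)}]
\item If $\T(S,X)=0$ for all $S\in\CS$, then $X=0$.
\item The morphisms $f$ such that $\T(S,f)$ is surjective for all $S\in\CS$ are closed under coproducts.
\item The objects of $\CS$ are $\kappa$-small.
\end{enumerate}
It is {\em well generated} if this holds for some $\kappa$, and {\em compactly generated} if it holds for $\kappa=\aleph_0$. By \cite{K01} these are the notions of \cite{Nee01}. A coproduct preserving triangle functor defined on a well generated category has a right adjoint \cite[Theorem 8.4.4]{Nee01}.

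A {\em localization} of a well generated category $\U$ is a Verdier quotient, with small hom-sets, by a localizing subcategory. The right adjoint of the quotient functor is a fully faithful triangle functor. Hence every localization of $\U$ is equivalent to a full triangulated subcategory of $\U$.

\begin{lem}\label{fillers}
Let $X\xrightarrow{z}X\xrightarrow{i}C\xrightarrow{q}\Sigma X$ be a triangle in a triangulated category $\U$, and let $\pi:X\to Q$ be a morphism, where $\U(Q,X)=0$. Then there are a ring $\Gamma$ and ring homomorphisms $\Gamma\to\End(X)$, $r\mapsto r_X$, and $\Gamma\to\End(C)$, $r\mapsto r_C$, with the following properties:
\begin{enumerate}[{\rm (a)}]
\item $qr_C=(\Sigma r_X)q$ for all $r\in\Gamma$.
\item If $f\in\End(X)$ commutes with $z$, and $\pi f=g\pi$ for some $g\in\End(Q)$, then $f=r_X$ for some $r\in\Gamma$.
\item If $r_X=nz$ with $n\in\Z$, and $r_C=i\varphi$ with $\varphi:C\to X$, then $\pi\varphi i=\pi z\psi i$ for some $\psi:C\to X$.
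\end{enumerate}
\end{lem}

\begin{proof}
Choose triangles
\[X\xrightarrow{\pi z}Q\xrightarrow{a}E\xrightarrow{d}\Sigma X,\qquad X\xrightarrow{\pi}Q\xrightarrow{a'}E'\xrightarrow{d'}\Sigma X.\]
The octahedral axiom gives a triangle $C\xrightarrow{u}E\xrightarrow{w}E'\to\Sigma C$ with
\[ui=a\pi,\qquad du=q,\qquad wa=a',\qquad d'w=(\Sigma z)d.\]
We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $e:E\to E$ satisfies $ea=0$ and $de=0$, then $e=a\eta d$ for some $\eta:\Sigma X\to Q$. If $e:E\to E'$ satisfies $ea=0$ and $d'e=0$, then $e=a'\eta d$ for some $\eta$.
\end{itemize}
Indeed, in the first case $e=e_1d$ for some $e_1:\Sigma X\to E$. Since $de_1d=0$, the morphism $de_1:\Sigma X\to\Sigma X$ factors through $\Sigma Q$, so it is zero. Hence $e_1=a\eta$. The second case is proved in the same way.

Let $\Gamma$ consist of the quadruples $r=(r_X,r_Q,r_C,r_E)$ of endomorphisms of $X,Q,C,E$ such that
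\[r_Q\pi=\pi r_X,\qquad r_Ea=ar_Q,\qquad dr_E=(\Sigma r_X)d,\qquad r_Eu=ur_C.\]
This is a subring of the product of the four endomorphism rings.

(a). We have $qr_C=dur_C=dr_Eu=(\Sigma r_X)q$.

(b). The pair $(f,g)$ is an endomorphism of both arrows $\pi z$ and $\pi$. Complete it to endomorphisms of the two triangles, with third components $h\in\End(E)$ and $h'\in\End(E')$. Then $e=wh-h'w$ satisfies $ea=0$ and $d'e=\Sigma(zf-fz)d=0$. By $(*)$ we have $e=a'\eta d=wa\eta d$. Put $r_E=h-a\eta d$. Then $r_Ea=ag$, $dr_E=(\Sigma f)d$ and $wr_E=h'w$. The last equality gives $wr_Eu=0$, so $r_Eu=ur_C$ for some $r_C$. Thus $(f,g,r_C,r_E)\in\Gamma$.

(c). Since $r_Q\pi=n\pi z$, the pair $(n,r_Q)$ is a morphism from the arrow $\pi$ to the arrow $\pi z$. So there is $v:E'\to E$ with $va'=ar_Q$ and $dv=nd'$. Then $e=r_E-vw$ satisfies $ea=0$ and $de=0$, whence $r_E=vw+a\eta d$ by $(*)$. As $wu=0$, we obtain
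\[a\pi\varphi=ui\varphi=ur_C=r_Eu=a\eta q.\]
Therefore $\pi\varphi-\eta q=\pi z\psi$ for some $\psi:C\to X$. Compose this with $i$.
\end{proof}

Following \cite{MSS07}, an object $X$ is called {\em exotic} if there is a triangle $X\xrightarrow{2}X\xrightarrow{2}X\to\Sigma X$. This property is preserved by triangle functors, by coproducts and by passage to the opposite category.

\begin{cor}\label{symmetry}
Let $X$ be an exotic object of a triangulated category $\U$, and let $Q\in\U$. Then $\U(Q,X)=0$ if and only if $\U(X,Q)=0$.
\end{cor}

\begin{proof}
By duality we may assume $\U(Q,X)=0$. Given $\pi:X\to Q$, apply Lemma \ref{fillers}(c) with $C=X$, $z=i=2$, $r=2\in\Gamma$, $n=1$ and $\varphi=\id_X$. We get $2\pi=4\pi\psi$, which is zero because $4\,\id_X=0$. So multiplication by $2$ vanishes on $\U(X,Q)$. Its kernel equals its image, since $X$ is exotic. Hence $\U(X,Q)=0$.
\end{proof}

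\begin{prop}\label{split}
Let $\U$ be a triangulated category with coproducts, and let $\T$ be a full triangulated subcategory consisting of exotic objects. If $\T$ is well generated, then the inclusion preserves coproducts and $\U\simeq\T\times\T^\perp$.
\end{prop}

\begin{proof}
Let $X$ be the coproduct in $\T$ of a family $(X_\lambda)$, let $X'$ be its coproduct in $\U$, and complete the comparison map to a triangle $X'\xrightarrow{j}X\to Q\to\Sigma X'$. For every $Y\in\T$ the map $\U(j,Y)$ is bijective, so $\U(Q,Y)=0$ for every $Y\in\T$. By Corollary \ref{symmetry} also $\U(Y,Q)=0$. In particular $\U(X,Q)=0$ and $\U(\Sigma X',Q)=\prod\U(\Sigma X_\lambda,Q)=0$. Thus $Q=0$.

It follows that the inclusion has a right adjoint. So each $U\in\U$ lies in a triangle $T\to U\to N\to\Sigma T$ with $T\in\T$ and $N\in\T^\perp$. By Corollary \ref{symmetry} there are no nonzero morphisms from $\T^\perp$ to $\T$, and the triangle splits.
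\end{proof}

It remains to find a well generated category of exotic objects without small objects. Let $\B_\kappa$ be the complete Boolean algebra of regular open subsets of $\kappa^{\mathbb N}$, where $\kappa$ is discrete. A {\em partition} of $b\in\B_\kappa$ is a family of pairwise disjoint elements with join $b$. There are $\kappa$ basic open sets, and each of them is a disjoint union of $\kappa$ smaller ones. Consequently every partition has at most $\kappa$ nonzero members, and every $b\neq0$ has a partition with exactly $\kappa$ nonzero members.

For a ring $\Lambda$, let $\Sh_\kappa(\Lambda)$ be the Grothendieck category of sheaves of $\Lambda$-modules on $\B_\kappa$, where a family covers its join. Every cover is refined by a partition. Therefore a presheaf $M$ is a sheaf exactly when $M(b)\cong\prod M(b_\lambda)$ for every partition $(b_\lambda)$ of $b$, and epimorphisms of sheaves are surjective on sections. In particular the sheaf $P_b$ freely generated by a section over $b$ is projective, and
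\[P_b=\coprod P_{b_\lambda}\quad\text{for every partition $(b_\lambda)$ of $b$.}\]
The constant sheaf $P=P_1$ is a generator. Its sections over $b$ are given by partitions of $b$ labelled with elements of $\Lambda$. Each $b\in\B_\kappa$ acts as a natural idempotent on all sheaves, by projecting $M(c)$ onto its factor $M(c\wedge b)$. We write $\T_\kappa(\Lambda)$ for the full subcategory of projective objects of $\Sh_\kappa(\Lambda)$. It is closed under coproducts.

\begin{lem}\label{wellgen}
If $\T_\kappa(\Lambda)$ is given a triangulated structure with $\Sigma P\cong P$, then it is $\kappa^+$-compactly generated.
\end{lem}

\begin{proof}
Take $\CS=\{P\}$. Since $P$ is a projective generator, (G1) holds, and the morphisms in (G2) are the epimorphisms, which are closed under coproducts. A global section of $\coprod M_\lambda$ lies in a finite subsum over each member of some partition of $1$. This partition has at most $\kappa$ nonzero members, so the section lies in a subsum with at most $\kappa$ terms. This is (G3) for $\kappa^+$.
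\end{proof}

In the rest of this section $\Lambda=\Z/4$ and $\T=\T_\kappa(\Z/4)$. We write $\bar X=X/2X$.

\begin{lem}\label{smith}
The following statements hold:
\begin{enumerate}[{\rm (a)}]
\item Every object of $\T$ is a coproduct of sheaves $P_b$.
\item For $X,Y\in\T$, multiplication by $2$ on $\T(X,Y)$ has its kernel equal to its image.
\item Every morphism of $\T$ is isomorphic to one of the form
\[1\oplus2\oplus0:L\oplus M\oplus N\longrightarrow L\oplus M\oplus N'.\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider first sheaves $W\subseteq V$ killed by $2$. By Zorn's lemma there is a maximal set of sections $m_\lambda\in V(b_\lambda)$, $b_\lambda\neq0$, such that $W\oplus\coprod\bar P_{b_\lambda}\to V$ is a monomorphism. Let $V'$ be its image. For $m\in V(1)$ there is a largest $b$ with $m|_b\in V'(b)$. If the complement $c$ of $b$ were nonzero, we could add $m|_c$ to our set: a nonzero section of $\bar P_c$ restricts to the generator on some nonzero $c'\leq c$, and $m|_{c'}\notin V'(c')$. Hence $V'=V$. So monomorphisms between sheaves killed by $2$ split, and each such sheaf is a coproduct of sheaves $\bar P_b$.

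The equality $\Ker2=\Img2$ holds on $P$, hence on every $X\in\T$. This gives (b), by projectivity. It also gives a natural exact sequence $0\to\bar X\to X\to\bar X\to0$. Consequently a morphism of $\T$ is invertible if its reduction is. Lifting an isomorphism $\coprod\bar P_{b_\lambda}\to\bar X$ now proves (a).

For (c), let $f$ be a morphism of $\T$. By the first paragraph $\bar f$ is isomorphic to $1\oplus0$, and the objects and isomorphisms involved lift to $\T$. Row and column operations then give $f\cong1_L\oplus f'$ with $\bar f'=0$. By projectivity $f'=2g$. In the same way $g\cong1_M\oplus2g'$, and so $f'\cong2_M\oplus0$.
\end{proof}

\begin{lem}\label{triang}
The category $\T$ has a triangulated structure with $\Sigma=\id$ in which every object is exotic.
\end{lem}

\begin{proof}
We follow \cite{MSS07}. For $V\in\T$ let $\Delta(V)$ be the candidate triangle $V\xrightarrow2V\xrightarrow2V\xrightarrow2V$. Call a candidate triangle {\em trivial} if it is isomorphic to a finite direct sum of rotations of candidate triangles $L\xrightarrow1L\to0\to L$. The distinguished triangles are, by definition, those isomorphic to the sum of some $\Delta(V)$ and a trivial one. They are closed under rotation, as $-2=2$, and every morphism extends to one by Lemma \ref{smith}(c). By \cite[Definition 1.3.13 and Proposition 1.4.6]{Nee01}, it remains to extend a commutative square between the first maps of two distinguished triangles to a morphism whose mapping cone is distinguished.

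By Lemma \ref{smith}(b), the functors $\T(L,-)$ and $\T(-,L)$ send distinguished triangles to exact sequences. Hence a square whose source or target belongs to a trivial triangle extends to a morphism of triangles. Such a morphism is null-homotopic, and homotopic morphisms have isomorphic cones \cite[Lemma 1.3.3]{Nee01}. So it suffices to treat a square $(f,g)$ from $\Delta(V)$ to $\Delta(W)$.

Here $2f=2g$, so $g=f+2\Phi$ for some $\Phi$. We may assume that $f=1_L\oplus2_M\oplus0$. Put $\delta=0\oplus1_M\oplus0:V\to W$. Then $(f,g,g+2\delta)$ is a morphism $\Delta(V)\to\Delta(W)$. The homotopy whose only nonzero component is $\Phi$, going from the third vertex to the second, connects it with
\[(f,f,f+2\delta)=(1,1,1)_L\oplus(2,2,0)_M\oplus0.\]
The cone of the first summand is trivial, and that of the last is $\Delta(N\oplus N')$. The cone of the second has all three vertices equal to $M^2$ and maps $2J,2,2J$, where $J=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. As $2J^2=2$, the triple $(1,J,J)$ is an isomorphism from it to $\Delta(M^2)$.
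\end{proof}

\begin{thm}\label{main}
For every infinite regular cardinal $\kappa$, the triangulated category $\T_\kappa(\Z/4)$ is $\kappa^+$-compactly generated, and it has no fully faithful triangle functor into a $\kappa$-compactly generated category. In particular $\T_{\aleph_0}(\Z/4)$ is well generated, but it is not a localization of any compactly generated triangulated category.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas \ref{wellgen} and \ref{triang}. Next, $\T$ has no nonzero $\kappa$-small object. Indeed, by Lemma \ref{smith}(a) such an object would have a $\kappa$-small direct summand $P_b$ with $b\neq0$, whereas $P_b$ is a coproduct of $\kappa$ nonzero objects.

Suppose that $\T$ is a full triangulated subcategory of a category $\U$ which is $\kappa$-compactly generated by a set $\CS$. By Proposition \ref{split} we have $\U\simeq\T\times\T^\perp$. The component in $\T$ of any $S\in\CS$ is $\kappa$-small, hence zero. Thus $\U(S,P)=0$ for all $S\in\CS$, contrary to (G1).
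\end{proof}

\section*{The construction of linear counterexamples}

Over a field there are no nonzero exotic objects. We shall replace the element $2\in\Gamma$ by a commutator. Since we may enlarge the field, fix an algebraically closed field $k$.

Let $\F$ be the homotopy category of matrix factorizations of $t_1t_2(t_1-t_2)$ over $k[[t_1,t_2]]$, that is, the stable category of maximal Cohen--Macaulay modules over the curve singularity $D_4$. We need the following known facts; see \cite[Chapters 3, 7 and 9]{Yo90}, and \cite{KS85} for positive characteristic.
\begin{enumerate}[{\rm (i)}]
\item $\F$ is an algebraic, Hom-finite, Krull--Schmidt triangulated category with $\Sigma^2=\id$. It has eight indecomposable objects up to isomorphism, represented by a set $\I=\{G_j,\Sigma G_j\mid 0\leq j\leq3\}$.
\item (Auslander duality.) There are linear forms $\tr:\End(X)\to k$ such that $\tr(fg)=\tr(gf)$ defines a perfect pairing between $\F(X,Y)$ and $\F(Y,X)$, for all $X,Y\in\F$.
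\item For $j\geq1$, the middle term of the Auslander--Reiten triangle ending in $G_j$ is $G_0$ or $\Sigma G_0$. For $G_0$, the middle term has three indecomposable summands, one from each of the other three $\Sigma$-orbits.
\end{enumerate}
By (ii), for $X\in\I$ the socle of $\End(X)$ is spanned by one element $z_X$. It has nonzero trace, and it is killed on either side by every radical morphism. We choose these elements so that $\Sigma z_X=z_{\Sigma X}$. Complete $z_X$ to a triangle
\[(\dagger)\qquad X\xrightarrow{z_X}X\xrightarrow{i}C\xrightarrow{q}\Sigma X,\]
where $C$ is a direct sum of objects of $\I$. This is a rotation of the Auslander--Reiten triangle ending in $X$, and its three maps are radical. Put $\zeta_X=z_X$ for $X\in\{G_0,\Sigma G_0,G_1,\Sigma G_1\}$, and $\zeta_X=0$ otherwise. By (iii), {\em exactly one indecomposable summand $Y$ of $C$ has $\zeta_Y\neq0$.}

Let $K=k(x,y)$. Let $\CP$ be the category of formal direct sums $\bigoplus_{X\in\I}X^{(I_X)}$, with arbitrary sets $I_X$, whose morphisms are the column-finite matrices with entries in the spaces $\F(X,Y)\otimes_kK$. The involution $\Sigma$ extends to $\CP$. Put $G=\bigoplus_{X\in\I}X$, $\Lambda_0=\End_\F(G)$ and $\Lambda=\Lambda_0\otimes_kK$. Then $\CP$ is equivalent to the category of projective $\Lambda$-modules.

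\begin{lem}\label{untwisted}
The category $\CP$ has a triangulated structure with suspension $\Sigma$ for which $\F\to\CP$ is a triangle functor.
\end{lem}

\begin{proof}
Let $A$ be the dg endomorphism algebra of $G$, so that $\F$ is the category of perfect $A$-modules. It suffices to show that every $M\in\mathrm D(A\otimes_kK)$ is a coproduct of objects $X\otimes_kK$ with $X\in\I$. The $\Lambda$-module $H^0M$ is flat over $\Lambda_0$, because it is a cohomological functor on $\F$. All simple $\Lambda$-modules are extended from $\Lambda_0$, so $H^0M$ is flat over $\Lambda$, hence projective. Thus there is a morphism from a coproduct of objects $X\otimes_kK$ to $M$ which is bijective on $H^0$. Since $\Sigma G\cong G$, it is an isomorphism.
\end{proof}

A morphism $f$ of $\CP$ has a {\em reduction} $\bar f$ modulo the radical, which is a family of matrices $\bar f_X$ over $K$, indexed by $X\in\I$. Conversely, for such a family $m=(m_X)$ let $\zeta m$ be the morphism with diagonal blocks $\zeta_Xm_X$. Its reduction is zero, and $g\circ\zeta m\circ f=\zeta(\bar gm\bar f)$. We define a new composition by
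\[g*f=gf+\zeta(\partial_x\bar g\cdot\partial_y\bar f),\]
where matrices are differentiated entry by entry. It is $k$-bilinear and has the same identities. It is associative: by the Leibniz rule, both $h*(g*f)$ and $(h*g)*f$ are equal to
\[hgf+\zeta\bigl(\bar h\,\partial_x\bar g\,\partial_y\bar f+\partial_x\bar h\,\partial_y\bar g\,\bar f+\partial_x\bar h\,\bar g\,\partial_y\bar f\bigr).\]
We obtain a $k$-linear category $\CP'$, equivalent to the category of projective modules over $\Lambda'=(\Lambda,*)$. The functor $\Sigma$ is also an involution of $\CP'$, and it is induced by an involution of $\Lambda'$. The radical is nilpotent, so a morphism is invertible, in either category, exactly when its reduction is.

We call $f$ {\em constant} if the entries of $\bar f$ lie in $k$. Radical morphisms are constant, and
\[g*f=gf\quad\text{whenever $f$ or $g$ is constant.}\]

\begin{lem}\label{constant}
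Every pair of composable morphisms in $\CP'$ is isomorphic to a pair of constant morphisms. Every octahedron in $\CP$ is isomorphic to one all of whose morphisms are constant.
\end{lem}

\begin{proof}
Let $\Pi$ be a representation-finite $k$-algebra. We recall why every $\Pi\otimes_kK$-module $M$, of any dimension, is extended from $\Pi$. Let $N$ be the sum of the indecomposable $\Pi$-modules. The Auslander algebra $\End(N)$ has global dimension at most $2$, and so has $\End(N)\otimes_kK$, whose simple modules are extended from it. An injective copresentation of $M$ exhibits $\Hom(N\otimes_kK,M)$ as the kernel of a map between projective modules over this algebra. So this module is projective. As $N$ is a generator, $M$ is a direct sum of modules $N'\otimes_kK$, where the $N'$ are indecomposable summands of $N$.

Changes of basis in the reductions lift to automorphisms in both $\CP$ and $\CP'$. Taking for $\Pi$ the path algebra of $\bullet\to\bullet\to\bullet$, we get the first assertion.

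Now consider an octahedron on $X\xrightarrow fY\xrightarrow gZ$, and let $Z',Y',X'$ be the cones of $f,gf,g$. All its morphisms are composites of arrows in the following diagram, which we continue in both directions by means of $\Sigma$:
\[\xymatrix@R=1em@C=1.2em{
X\ar[dr]&&Z'\ar[dr]&&X'\ar[dr]&&\Sigma Z\\
&Y\ar[ur]\ar[dr]&&Y'\ar[ur]\ar[dr]&&\Sigma Y\ar[ur]\ar[dr]&\\
&&Z\ar[ur]&&\Sigma X\ar[ur]&&\Sigma Z'
}\]
The squares commute, and the paths of length two between neighbours in an outer row vanish. As $\Sigma^2=\id$, the diagram is periodic. Thus, for each $j$, the $G_j$-components of the reductions form a representation over $K$ of the mesh algebra $\Pi$ of $\Z A_3/\tau^4$. Its twelve vector spaces are the $G_j$- and $\Sigma G_j$-components of the six objects, so their bases can be changed independently.

The algebra $\Pi$ is a fourfold Galois covering of the preprojective algebra of type $A_3$, which is representation-finite \cite[Section 3]{GLS05}. Every $\Pi$-module is a summand of the pull-up of its push-down, so $\Pi$ is representation-finite as well. The first paragraph now applies.
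\end{proof}

\begin{lem}\label{twisted}
The category $\CP'$ is triangulated, if we take as distinguished those triangles which are isomorphic in $\CP'$ to a triangle of $\CP$ with three constant morphisms.
\end{lem}

\begin{proof}
This class contains the identity triangles and is closed under rotation. Consider two triangles of $\CP$ with constant morphisms. In each equation defining a morphism between them, both sides have a constant factor. So these equations mean the same in $\CP$ and in $\CP'$, and the completion axiom TR3 is inherited from $\CP$.

Let $(f,g)$ be a composable pair in $\CP'$. By Lemma \ref{constant} we may assume that it is constant. Choose an octahedron on it in $\CP$, and an isomorphism in $\CP$ to a constant octahedron, based on a pair $(f_1,g_1)$. Since both pairs are constant, the isomorphism $(f,g)\cong(f_1,g_1)$ is also an isomorphism in $\CP'$. The constant octahedron is an octahedron in $\CP'$, and we transport it to $(f,g)$. In particular every morphism extends to a distinguished triangle. So $\CP'$ is pretriangulated, cones are unique up to isomorphism, and the octahedral axiom follows for any choice of the three cones.
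\end{proof}

From now on $\B=\B_{\aleph_0}$ and $\T=\T_{\aleph_0}(\Lambda')$. We regard finite sums of objects of $\I$ as objects of $\T$, by taking the associated constant sheaves. A morphism between two such objects of $\T$ is a partition of $1$ labelled with morphisms of $\CP'$.

\begin{lem}\label{boolean}
The category $\T$ has a $k$-linear triangulated structure, with suspension induced by the involution of $\Lambda'$, for which the triangles $(\dagger)$ are distinguished. It is $\aleph_1$-compactly generated.
\end{lem}

\begin{proof}
We use the Boolean-valued universe $V^\B$; see \cite[Chapter 1 and Appendix]{Bell}. All theorems of ZFC hold there with Boolean value $1$. By the maximum principle, an existential statement of value $1$ has a witness. The category of sets of $V^\B$ is equivalent to the category of sheaves of sets on $\B$, so the modules over $\check\Lambda'$ correspond to the objects of $\Sh_{\aleph_0}(\Lambda')$. Every sheaf of sets on $\B$ is a coproduct of representable sheaves. Therefore the free modules correspond to the coproducts of sheaves $P_b$, and the projective modules to the objects of $\T$.

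The input for Lemmas \ref{untwisted}--\ref{twisted} is the algebraically closed field $k$ and the dg algebra $A$, together with the properties (i)--(iii) of its perfect modules. These are statements about finite matrices over $k$ and $A$, so they hold for $\check k$ and $\check A$ in $V^\B$. Thus Lemma \ref{twisted} triangulates the projective $\check\Lambda'$-modules in $V^\B$, and $(\dagger)$ is distinguished there.

Declare a triangle of $\T$ distinguished if it is so with Boolean value $1$. Each axiom says that, given objects and morphisms satisfying certain equations and forming certain distinguished triangles, there are further objects and morphisms of the same kind. So the axioms hold in $\T$ by the maximum principle. The last assertion is Lemma \ref{wellgen}.
\end{proof}

\begin{lem}\label{commutator}
Suppose that $\T$ is a full triangulated subcategory of a triangulated category $\U$. Let $X\in\I$, and let $\pi:X\to Q$ be a morphism, where $\U(Q,X)=0$. Assume that for every $f\in\End(X)$ there is $g\in\End(Q)$ with $\pi f=g\pi$. Then $\pi z_X=0$.
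\end{lem}

\begin{proof}
Apply Lemma \ref{fillers} to $(\dagger)$, writing $z=z_X$. The endomorphisms $x\,\id_X$ and $y\,\id_X$ commute with $z$, so there are $r,r'\in\Gamma$ with $r_X=x$ and $r'_X=y$. Put $t=rr'-r'r$. Then
\[t_X=x*y-y*x=\zeta_X,\]
which is $z$ or $0$. By Lemma \ref{fillers}(a) we have $qt_C=0$, so $t_C=i\varphi$ for some $\varphi:C\to X$. By Lemma \ref{fillers}(c),
\[\pi\varphi i=\pi z\psi i\quad\text{for some }\psi:C\to X.\]

Choose a partition of $1$ over whose members $r_C,r'_C,\varphi,\psi$ are given by morphisms of $\CP'$, and work over one nonzero member. Since $i,q,z$ are radical, composition with them may be computed in the $K$-linear category $\CP$. First, $z\psi i=0$, because $\psi i$ is radical. Next, $qr_C=xq$, so $r_C-x\,\id_C$ factors through $i$, and the reduction of $r_C$ is $x$ times the identity. Likewise the reduction of $r'_C$ is $y$ times the identity. Hence, in $\CP$,
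\[t_C=r_Cr'_C-r'_Cr_C+\zeta\,\overline{\id}_C.\]
Extending the trace $K$-linearly, we find
\[\tr(\varphi i)=\tr(i\varphi)=\tr(\zeta\,\overline{\id}_C)\neq0,\]
because exactly one summand of $C$ contributes. So $\varphi i$ is a nonzero radical element of the local algebra $\End_\F(X)\otimes_kK$, whose socle is $Kz$. Therefore $z=\varphi i\rho=(\varphi i)*\rho$ for some $\rho$.

Gluing over the partition, we get $z\psi i=0$ and $z=\varphi i\rho$ in $\T$. Thus $\pi z=\pi z\psi i\rho=0$.
\end{proof}

\begin{thm}\label{linear}
Over every field there is a linear $\aleph_1$-compactly generated triangulated category which has no fully faithful triangle functor into a compactly generated triangulated category, linear or not. In particular it is not a localization of any such category.
\end{thm}

\begin{proof}
We take the category $\T$ of Lemma \ref{boolean}. Suppose that it is a full triangulated subcategory of a compactly generated category $\U$. Let $S\in\U$ be compact, let $X\in\I$ and let $\xi:S\to X$. We claim that $z_X\xi=0$.

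If not, then $I=\{b\in\B\mid b\,z_X\xi=0\}$ is a proper ideal. Choose an ultrafilter $\mathfrak u$ on $\B$ disjoint from $I$. As $\B$ has no atoms, every nonzero element lies above a nonzero element outside $\mathfrak u$. So there is a partition $(b_n)$ of $1$ with no member in $\mathfrak u$, and it is countable.

In $\T$, the object $X$ is the coproduct of its summands $X_n=b_nX$. Let $X'$ be the coproduct of the $X_n$ in $\U$, and form a triangle $X'\xrightarrow jX\xrightarrow\pi Q\to\Sigma X'$. The map $\U(j,Y)$ is bijective for all $Y\in\T$, so $\U(Q,X)=0$. Every $f\in\End(X)$ commutes with the idempotents $b_n$. It therefore induces an endomorphism of $X'$ compatible with $j$, and hence an endomorphism $g$ of $Q$ with $\pi f=g\pi$.

By Lemma \ref{commutator}, $z_X$ factors through $j$. Since $S$ is compact, $z_X\xi$ factors through the inclusion of $X_0\oplus\dots\oplus X_m$ for some $m$. Then the complement of $b_0\vee\dots\vee b_m$ belongs to both $I$ and $\mathfrak u$. This contradiction proves the claim.

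By the claim and $(\dagger)$, the radical morphism $\Sigma^{-1}q$ induces a surjection $\U(S,\Sigma^{-1}C)\to\U(S,X)$ for every $X\in\I$. So the $\Lambda_0$-module $\U(S,G)$ is equal to its product with the radical of $\Lambda_0$. This radical is nilpotent, whence $\U(S,G)=0$. As $S$ was an arbitrary compact object, $G=0$, which is absurd.
\end{proof}

Corollary \ref{symmetry} also applies when the ambient category has no generators at all. We finish with such an application.

\begin{prop}\label{countable}
There is a countable triangulated category which has no fully faithful triangle functor into a triangulated category with countable coproducts.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the triangulated category of the modules $(\Z/4)^n$ from \cite{MSS07}. Let $\mathcal C$ be the category of eventually constant sequences of objects and morphisms of $\mathcal E$. It is countable. It is triangulated, as the directed union of the finite powers of $\mathcal E$ along triangle functors. All its objects are exotic, and $\Sigma=\id$. Let $X$ be the constant sequence $\Z/4$, and let $X_n$ be its summand concentrated in position $n$.

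Suppose that $\mathcal C$ is a full triangulated subcategory of a category $\U$ with countable coproducts. Put $X'=\coprod X_n$, and complete the canonical morphism to a triangle $X'\xrightarrow jX\to Q\to\Sigma X'$. There are no nonzero morphisms from $\coprod_{m\neq n}X_m$ to $X_n$, so by Corollary \ref{symmetry} there are none in the other direction. Hence $\U(X_n,X')=\Z/4$ and $\U(X_n,j)$ is bijective. Since $\Sigma X_n\cong X_n$, it follows that $\U(X_n,Q)=0$ for all $n$, so $\U(X',Q)=0$.

The object $X'\cong\Sigma X'$ is exotic, so $\U(Q,\Sigma X')=0$ by Corollary \ref{symmetry}. Thus $X'$ is a direct summand of $X$. But $\End(X')=\prod_n\Z/4$ is uncountable, while $\End(X)$ is countable.
\end{proof}

\begin{rem}
(a). The same obstruction shows that the categories of Theorems \ref{main} and \ref{linear} have no filtered enhancement. Let $\X$ be one, with shift $s$ and natural transformation $\alpha:\id\Rightarrow s$, and number its axioms as in \cite{Mo17}. For $X\in\T$, axiom (F3) gives $\X(sX,X)=0$, while (F6) shows that $f\mapsto\alpha(X)f=s(f)\alpha(X)$ is injective on $\End(X)$. This contradicts Corollary \ref{symmetry} in the first case and Lemma \ref{commutator} in the second.

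(b). We do not know whether every well generated triangulated category which has a filtered enhancement is a localization of a compactly generated one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be87} A. A. Be\u\i linson, {\em On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{Bell} J. L. Bell, {\em Set Theory: Boolean-Valued Models and Independence Proofs}, third edition, Oxford Univ. Press, 2005.

\bibitem{DM26} J. D\'iaz Cabrera, F. Muro, {\em An exotic finite pretriangulated category over any algebraically closed field}, arXiv:2608.15203.

\bibitem{GO66} P. Gabriel, U. Oberst, {\em Spektralkategorien und regul\"are Ringe im von-Neumannschen Sinn}, Math. Z. 92 (1966), 389--395.

\bibitem{GLS05} C. Geiss, B. Leclerc, J. Schr\"oer, {\em Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 193--253.

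\bibitem{HL26} P. He, B. Le, {\em From pre-triangulation to triangulation: obstructions and exact lifting}, arXiv:2609.08684.

\bibitem{He07} A. Heider, {\em Two results from Morita theory of stable model categories}, arXiv:0707.0707.

\bibitem{HXZ26} W. Hu, C. Xi, J. Zhang, {\em Rickard's question on standard derived equivalences}, arXiv:2608.09062.

\bibitem{Ke91} B. Keller, {\em Derived categories and universal problems}, Comm. Algebra 19 (1991), 699--747.

\bibitem{KS85} K. Kiyek, G. Steinke, {\em Einfache Kurvensingularit\"aten in beliebiger Charakteristik}, Arch. Math. 45 (1985), 565--573.

\bibitem{K01} H. Krause, {\em On Neeman's well generated triangulated categories}, Doc. Math. 6 (2001), 121--126.

\bibitem{Mo17} G. C. Modoi, {\em Reasonable triangulated categories have filtered enhancements}, arXiv:1711.06331.

\bibitem{MSS07} F. Muro, S. Schwede, N. Strickland, {\em Triangulated categories without models}, Invent. Math. 170 (2007), 231--241.

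\bibitem{Nee91} A. Neeman, {\em Some new axioms for triangulated categories}, J. Algebra 139 (1991), 221--255.

\bibitem{Nee01} A. Neeman, {\em Triangulated Categories}, Annals of Mathematics Studies 148, Princeton Univ. Press, 2001.

\bibitem{Po10} M. Porta, {\em The Popescu--Gabriel theorem for triangulated categories}, Adv. Math. 225 (2010), 1669--1715.

\bibitem{PV18} C. Psaroudakis, J. Vit\'oria, {\em Realisation functors in tilting theory}, Math. Z. 288 (2018), 965--1028.

\bibitem{RV20} A. Rizzardo, M. Van den Bergh, {\em A $k$-linear triangulated category without an enhancement}, Ann. of Math. 191 (2020), 393--437.

\bibitem{Yo90} Y. Yoshino, {\em Cohen--Macaulay Modules over Cohen--Macaulay Rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.

\bibitem{Zh26} C. Zhang, {\em A nontopological triangulated category which is $\theta$-dg enhanced}, arXiv:2610.25198.

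\end{thebibliography}

\end{document}
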